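\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\BB}{\overline{\mathbb{B}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Phase Shifts Determine a Generic Potential]{The Scattering Phase Shifts Determine a Generic Potential in Hyperbolic Space}
\author{Claude}
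\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic real potential on $\HH$ which decays like $e^{-mr}$, $m>n$, is determined up to an isometry by the unlabelled eigenvalues of its relative scattering matrix on any interval of energies. It is determined among all real potentials which are $O(e^{-mr})$, with no assumption of symmetry, sign or smallness. We also prove that the phase shifts of a generic potential are all branches of one analytic function. Consequently, two generic potentials which have a single phase shift in common differ by an isometry. This is a version of Levinson's uniqueness theorem without radial symmetry. Genericity is needed only at infinity: the results survive the addition of any bounded potential with faster exponential decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues of a scattering matrix lie on the unit circle, and their arguments are the phase shifts. Whether they determine the potential is one of the oldest questions in inverse scattering. For radial potentials in Euclidean space, Levinson \cite{Lev} showed that a single phase shift, known at all energies, is enough when there are no bound states. Bargmann \cite{Bar} showed that this can fail when bound states are present.

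For a radial potential the eigenfunctions of the scattering matrix are the spherical harmonics, and the problem is one dimensional. Without symmetry the eigenfunctions are unknown and vary with the energy. The scattering matrix is then given only up to an energy dependent unitary conjugation, and one faces an inverse spectral problem. Zelditch's survey \cite{Zel} raises this problem, in its semiclassical Euclidean form, and reports no result which does not assume radial symmetry.

In hyperbolic space, S\'a Barreto \cite{SaB} proved that at high energy the phase shifts are distributed like the values of the geodesic $X$-ray transform of the potential. The Euclidean version is due to Bulger and Pushnitski \cite{BulPus}. It is deduced in \cite{SaB} that this distribution separates radial, monotone, super-exponentially decaying potentials from one another.

Our main result, Theorem \ref{main}, solves the problem in hyperbolic space for generic potentials with an integrable exponential bound, in every dimension. The phase shifts determine such a potential up to an isometry, and the competing potential need only satisfy a bound with the same exponent. Among generic potentials one phase shift is enough, as in Levinson's theorem. Theorem \ref{explicit} gives explicit affine spaces of potentials which are determined by their phase shifts.

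Much more is known when the whole scattering matrix is given. On an asymptotically hyperbolic manifold it determines the asymptotics of a potential at one energy \cite{JosSaB}, and the manifold when all energies are known \cite{SaB1}. For unlabelled data, Gordon and Perry \cite{GorPer} constructed continuous families of metrics with the same scattering phase. Datchev, Hezari and Ventura \cite{DHV} showed that the semiclassical spectrum determines monotone radial potentials among non-radial ones. The classical generic uniqueness theorem is that of Wolpert \cite{Wol}, for hyperbolic surfaces. Our Theorem \ref{irred}, by which one phase shift determines the others, is analogous to the irreducibility of the Bloch variety of a periodic operator \cite{Kohn,KnoTru}.

The proof uses small and distant pieces of the potential as detectors for the rest of it. Sparse potentials and category arguments are familiar from Pearson \cite{Pea} and Simon \cite{Sim}, and known reference scatterers are used in phaseless inverse scattering \cite{Nov}. Here the detectors are not known in advance. The main point is to prove that any potential with the same phase shifts must contain them too, and for this the trace formula of \cite{SaB} is essential. The way point masses are recognized is in the spirit of Luecking's theorem on Toeplitz operators of finite rank \cite{Lue}.

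\section{The Statement of the Main Results}

We use the ball model of $\HH$, $n\ge1$, with closure $\BB$, volume element $dw$ and distance $d$. Polar coordinates are $r=d(0,w)$ and $\theta\in\Sn$, and measures on unit spheres have total mass one. The boundary defining function is $x=e^{-r}=\frac{1-|w|}{1+|w|}$.

\emph{Throughout the paper $m>n$ is fixed.} Let $\cL_m$ be the space of real $V\in x^mL^\infty$, with norm $\|V\|_m=\|x^{-m}V\|_{L^\infty}$, and let
\[
\cL_{m+}=\bigcup_{m'>m}\cL_{m'}.
\]
Fix also $k_0\in\{0,1,\dots,\infty\}$. Let $\cV$ be the completion of $C_0^\infty(\HH;\R)$ for the seminorms $\|x^{-m}\nabla^jV\|_{L^\infty}$, $j\le k_0$. This is a Banach or Fr\'echet space. A subset is residual if it contains a countable intersection of dense open sets.

For $V\in\cL_m$ and $\lambda>0$, let $\cT_V(\lambda)$ be the relative scattering matrix of $\Delta+V$ at the energy $\frac{n^2}4+\lambda^2$; it is given by \eqref{TV} below. It is unitary on $L^2(\Sn)$, and $\cT_V(\lambda)-I$ is of trace class. The phase shifts are the arguments of its eigenvalues different from $1$. They carry multiplicities but no labels.

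We call $V$ and $W$ \emph{isophasal} if they have the same phase shifts for every $\lambda$ in some nonempty open interval. We call them \emph{congruent} if $V=W\circ g$ for an isometry $g$. Congruent potentials are isophasal. We say that $V$ is \emph{determined by its phase shifts} if every $W\in\cL_m$ isophasal to $V$ is congruent to $V$.

\begin{theorem}\label{main}
There is a residual set $\cR\subset\cV$ with the following properties.
\begin{enumerate}
\item Every $V\in\cR+\cL_{m+}$ is determined by its phase shifts.
\item Let $V,W\in\cR+\cL_{m+}$. If $\cT_V(\lambda)$ and $\cT_W(\lambda)$ have an eigenvalue different from $1$ in common for uncountably many $\lambda$, then $V$ and $W$ are congruent.
\end{enumerate}
\end{theorem}

Because of the summand $\cL_{m+}$, the restriction of $V$ to a given compact set can be any bounded real function. In particular, bound states are allowed.

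For $n=1$ the condition $m>n$ is the short range condition of \cite{SaB}, while for $n>1$ it is stronger. We do not know whether every potential is determined by its phase shifts. Our method says nothing about potentials which themselves lie in $\cL_{m+}$, so it does not contain the radial theorem of \cite{SaB}.

\subsection{Explicit Potentials}
Fix $0\le\chi\in C_0^\infty((0,1))$ with $\int\chi=1$, and $0\le\psi\in C_0^\infty((-1,1))$ equal to $1$ near $0$. Choose $\theta_k\in\Sn$ so that the sets $\{\theta_k:2^l\le k<2^{l+1}\}$ become dense as $l\to\infty$. Put
\begin{equation}\label{tail}
q=\sum_{k\ge1}q_k,\qquad q_k=x^m\chi(r-L_k)\,\psi(k^2|\theta-\theta_k|),\qquad L_k=4^k.
\end{equation}
Then $q$ is smooth, and $x^{-m}\nabla^jq$ is bounded for every $j$.

\begin{theorem}\label{explicit}
For every $U\in\cL_{m+}$ and every $\eps>0$, the potential $U+\eps q$ is determined by its phase shifts.
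\end{theorem}

\subsection{An Irreducibility Theorem}
Set $s=\frac n2+i\lambda$. The phase shifts continue analytically in $s$, with branching. Over
\[
\Lambda=\{n<\re s<\tfrac{n+m}2,\ \im s>0\}
\]
their continuations are described by the zeros of a Fredholm determinant $D_V(z,s)$, defined in Section \ref{SEC}.

\begin{theorem}\label{irred}
There is a residual set $\cR_0\subset\cV$ such that, for every $V\in\cR_0+\cL_{m+}$, the zero set of $D_V$ in $\C\times\Lambda$ is irreducible and has multiplicity one.
\end{theorem}

\section{An Outline of the Proof of Theorem \ref{main}}

We shall use the variables
\[
a=s-n,\qquad \zeta=2s-n-m=2a-(m-n)
\]
interchangeably with $s$. We call the half line $\zeta=i\tau$, $\tau>0$, the \emph{edge} of $\Lambda$. On the edge, the growth of the generalized eigenfunctions exactly offsets the decay of the potential. The piece $q_k$ then acts like a small point mass at $\theta_k\in\Sn$, multiplied by $e^{i\tau L_k}$. Different pieces can therefore be separated by Fourier analysis in $\tau$.

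Let $W$ be isophasal to $U+\eps q$. The trace formula gives the distribution of the values of the $X$-ray transform of $W$. The bound $|W|\le Cx^m$ limits the distance at which each value can occur. Together these facts show that $W$ also acts on the edge like a sum of measures with frequencies $L_k$, and that these measures are asymptotically positive.

Two boundary points interact through the kernel $|\theta-\theta'|^{2a}$, which vanishes only on the diagonal. So the frequency $2L_k$ in the trace of $(\cT_W-I)^2$ forces the measures of $W$ to be point masses. The frequencies $L_j+L_k$ show that their positions are the images of the $\theta_k$ under an isometry. The same frequencies in the trace of $(\cT_W-I)^3$ give the entries of the scattering matrix between these points. This proves Theorem \ref{explicit}, and the first part of Theorem \ref{main} follows by compactness.

For Theorem \ref{irred} we add long, weak pieces to the potential. Near the edge they act like point masses whose strength varies over a large disc while the energy hardly changes. The eigenvalues of a rank one pencil lie on the graph of a meromorphic function, and this connects the different phase shifts.

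\section{The Geodesic $X$-Ray Transform}

Let $XV(\gamma)$ be the integral of $V$ along the oriented geodesic $\gamma$. We normalize the invariant measure $d\gamma$ so that Santal\'o's formula reads
\begin{equation}\label{sant}
\int XV(\gamma)F(\gamma)\,d\gamma=\int V(w)\int_{S_w}F(\gamma_{w,\omega})\,d\omega\,dw.
\end{equation}
Here $\gamma_{w,\omega}$ is the geodesic through $w$ with direction $\omega$ in the unit sphere $S_w$. It follows that the geodesics which meet a set have measure at most the volume of the $1$-neighborhood of that set.

Let $w_\gamma$ be the point of $\gamma$ closest to the origin, and let $\rho=r(w_\gamma)$. At distance $t$ from $w_\gamma$ along $\gamma$ we have $\cosh r=\cosh\rho\cosh t$. Hence
\begin{equation}\label{Xbd}
|XV(\gamma)|\le C\|V\|_me^{-m\rho},\qquad \operatorname{meas}\{\rho\le R\}\le Ce^{nR}.
\end{equation}

\begin{lemma}\label{inj}
If $V\in\cL_m$ and $XV=0$ almost everywhere, then $V=0$.
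\end{lemma}

\begin{proof}
In the Klein model $\{|y|<1\}$ the geodesics are chords. On each chord, arc length is a constant multiple of $(1-|y|^2)^{-1}|dy|$. The function $(1-|y|^2)^{-1}V$ is $O((1-|y|^2)^{m/2-1})$, so it is Lebesgue integrable. Its Euclidean $X$-ray transform vanishes, and hence so does its Fourier transform.
\end{proof}

The next lemma lets us replace a potential near infinity by its $X$-ray transform. H\"older norms on $\BB$ refer to the Euclidean distance. For $\re a>0$ let
\[
b(a)=\int_{\Sn}(1-\omega_1^2)^a\,d\omega .
\]
This is a Beta integral, so it has no zeros, and it is positive for real $a$.

\begin{lemma}\label{aver}
Let $0<\delta<1$. Locally uniformly for $2\re a\ge\delta$, and with $\gamma=\gamma_{w,\omega}$,
\[
\Bigl|\int_{S_w}e^{2a(\rho-r)}F(w_\gamma)\,d\omega-b(a)F(w)\Bigr|\le Ce^{-\delta r}\|F\|_{C^\delta(\BB)}.
\]
\end{lemma}

\begin{proof}
The Euclidean diameter of $\gamma$ is $O(e^{-\rho})$, and $\rho\le r$. So replacing $F(w_\gamma)$ by $F(w)$ costs at most $Ce^{\delta(\rho-r)}e^{-\delta\rho}\|F\|_{C^\delta}$. If $\phi$ is the angle between $\omega$ and the radial direction, then $\sinh\rho=\sinh r\sin\phi$. Thus $e^{\rho-r}=\sin\phi+O(e^{-r})$. Finally, $t\mapsto t^{2a}$ belongs to $C^\delta([0,1])$.
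\end{proof}

\section{Scattering by a Potential at Real and Complex Energies}\label{SEC}

Let $R_V(s)=(\Delta+V-s(n-s))^{-1}$, where $\Delta\ge0$, and set
\[
A_V(s)=V-VR_V(s)V.
\]
Let $P(w,\theta)=\frac{1-|w|^2}{|w-\theta|^2}$ and $\cP_sf=\int P(\cdot,\theta)^sf(\theta)\,d\theta$. The kernel of $\Phi_s=\cP_{n-s}\cP_s^t$ is the spherical function
\begin{equation}\label{sph}
\Phi_s(w,w')=\int_{\Sn}(\cosh d-\omega_1\sinh d)^{a}\,d\omega,\qquad d=d(w,w').
\end{equation}
We use the following standard facts; see \cite{SaB} and \cite[Sections 2 and 4]{BorWan}. For $s=\frac n2+i\lambda$ and $\lambda>0$ we have $R_0(s)-R_0(n-s)=\beta(s)\Phi_s$. The scalar $\beta(s)$ is nonzero, and $|\beta(s)|\asymp\lambda^{n-1}$ as $\lambda\to\infty$. Moreover
\begin{equation}\label{TV}
\cT_V(\lambda)=I-\beta(s)F_V(\lambda),\qquad F_V(\lambda)=\cP_{n-s}^*A_V(s)\cP_{n-s}.
\end{equation}
By \cite[Proposition 3.2]{Gui} and a Neumann series, for large $\lambda$,
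\begin{equation}\label{res}
\|x^{1/2}R_V(\tfrac n2\pm i\lambda)x^{1/2}\|_{L^2\to L^2}\le C\lambda^{-1}.
\end{equation}
Finally, $x^{m/2}R_0(s)x^{m/2}$ continues as a holomorphic family of compact operators to
\[
\Sigma=\{\tfrac n2-\tfrac14<\re s<\tfrac{n+m}2,\ \im s>0\}.
\]

By the analytic Fredholm theorem, $x^{-m/2}A_V(s)x^{-m/2}$ is a meromorphic family of bounded operators on $\Sigma$. It has no poles with $\re s>\frac n2$, and we may ignore the discrete set of its other poles. We have $|\Phi_s|\le1$ for $0\le\re s\le n$, and $|\Phi_s|\le(xx')^{-\re a}$ for $\re s\ge n$. Therefore
\[
G_V(s)=x^{m/2}\Phi_sA_V(s)x^{-m/2}
\]
is a meromorphic family of Hilbert--Schmidt operators on $\Sigma$. On $\re s=\frac n2$ it has the same nonzero eigenvalues as $F_V$. By analytic continuation,
\begin{equation}\label{iso}
V,W\text{ are isophasal}\iff \tr G_V(s)^k=\tr G_W(s)^k\ \text{ for all } k\ge2,\ s\in\Lambda .
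\end{equation}
In that case the traces agree on all of $\Sigma$.

\subsection{The Trace Formula}
The following is the form of the trace formula of \cite{SaB} that we need. The proof is short when $m>n$, so we include it.

\begin{prop}\label{trace}
Let $V\in\cL_m$, $s=\frac n2+i\lambda$ and $B_V=\lambda^n\cP_{n-s}^*V\cP_{n-s}$. Then $\lambda^nF_V-B_V$ has norm $O(\lambda^{-1})$ and trace norm $O(\lambda^{n-1})$. There are constants $c_k>0$, independent of $V$, such that for $k\ge2$,
\[
\lim_{\lambda\to\infty}\lambda^{-n}\tr(\lambda^nF_V)^k=\lim_{\lambda\to\infty}\lambda^{-n}\tr B_V^k=c_k\int(XV)^k\,d\gamma .
\]
If $V$ and $W$ are isophasal, then $XV$ and $XW$ push $d\gamma$ forward to the same measure on $\R\setminus0$.
\end{prop}

\begin{proof}
By \eqref{res}, $\|x^{m/2}\cP_{n-s}\|^2=\|x^{m/2}\Phi_sx^{m/2}\|\le C\lambda^{-n}$. Since $\int P^nd\theta=1$, the Hilbert--Schmidt norm of $f\cP_{n-s}$ is $\|f\|_{L^2}$. Together with \eqref{res}, this proves the first assertion. It also shows that $B_V$ has norm at most $C\|V\|_m$ and trace norm at most $\lambda^n\|V\|_{L^1}$.

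We may approximate $V$ in $L^1$ by a sequence in $C_0^\infty$ which is bounded in $\cL_m$. So it suffices to compute the second limit for $V\in C_0^\infty$. The kernel of $\lambda^{-n}B_V$ is
\[
\int V(w)\,P(w,\theta)^{\frac n2+i\lambda}P(w,\theta')^{\frac n2-i\lambda}\,dw.
\]
The gradient of the phase is comparable to $|\theta-\theta'|$, and its higher derivatives are $O(|\theta-\theta'|)$. Hence the kernel is $O((1+\lambda|\theta-\theta'|)^{-\infty})$.

For fixed $\theta$, the functions $\xi=\partial_\theta\log P$ and $P$ are upper half space coordinates. In them $P^ndw=d\xi\,dP/P$, and the vertical lines are the geodesics $\gamma(\theta,\xi)$ which end at $\theta$. So at $\theta'=\exp_\theta(y/\lambda)$ the kernel tends to $\int e^{-iy\cdot\xi}XV(\gamma(\theta,\xi))\,d\xi$. By dominated convergence and Fourier inversion, $\lambda^{-n}\tr B_V^k$ tends to a positive multiple of $\int(XV)^kd\xi\,d\theta$. The measure $d\xi\,d\theta$ is a multiple of $d\gamma$.

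The pushforward of $(XV)^2d\gamma$ by $XV$ is finite and compactly supported, so it is determined by its moments. This gives the last assertion.
\end{proof}

\subsection{The Potential as a Measure on the Closed Ball}
Let $\re a>0$ and $\Psi_s=(xx')^a\Phi_s$. The function
\[
xx'\cosh d=xx'+\frac{2|w-w'|^2}{(1+|w|)^2(1+|w'|)^2}
\]
is Lipschitz on $\BB\times\BB$, and so $xx'\sinh d$ is H\"older continuous. By \eqref{sph}, $\Psi_s$ extends to a symmetric function on $\BB\times\BB$ which is H\"older continuous, locally uniformly in $s$. Its boundary values are
\begin{equation}\label{bdry}
\Psi_s(w,\theta)=4^a\kappa(a)\,x^aP(w,\theta)^{-a},\qquad \Psi_s(\theta,\theta')=\kappa(a)|\theta-\theta'|^{2a},
\end{equation}
where $\kappa(a)=8^{-a}\int(1-\omega_1)^ad\omega\neq0$.

We write $V_l\wto V$ if $V_l$ is bounded in $\cL_m$ and converges to $V$ as a distribution. For complex measures, $\wto$ denotes weak$^*$ convergence with bounded total variation.

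\begin{lemma}\label{nonlin}
Let $n<\re s<m+\frac n2$ and $\im s>0$. The kernel of $x^{-a}VR_V(s)Vx^{-a}$ is a finite symmetric measure on $\BB\times\BB$, weakly holomorphic in $s$. Its total variation is locally bounded in $s$ and $\|V\|_m$. It converges in the sense of $\wto$ when $V_l\wto V$ and $s_l\to s$.
\end{lemma}

\begin{proof}
We have $x^{m-a}\in L^2$. The radial kernel $|R_0(s)|$ is $O(e^{-d\re s})$ at infinity and has the usual singularity at $d=0$. So it lies in $L^1\cap L^p$ for some $p>1$, and by Young's inequality its $J$-th convolution power lies in $L^2$ for large $J$. Write
\[
R_V=\sum_{j<J}R_0(-VR_0)^j+R_V(-VR_0)^J.
\]
The last term is Hilbert--Schmidt. For the other terms, the modulus of the kernel defines a bounded operator on $L^2$ by Schur's test. This gives the bound on the total variation.

Let $f\in C(\BB)$ and $u_l=R_{V_l}(s_l)V_lx^{-a_l}f$. Since $s(n-s)\notin\R$, the sequence $u_l$ is bounded in $H^2$. Along subsequences it converges in $L^2_{\rm loc}$, and the limit solves the limiting equation. So $u_l\to R_V(s)Vx^{-a}f$ in $L^2_{\rm loc}$. For $f'\in C(\BB)$, the functions $V_lx^{-a_l}f'$ converge weakly and are dominated by a fixed $L^2$ function. Hence the measures converge on $f\otimes f'$, and this suffices.
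\end{proof}

Note that the region in Lemma \ref{nonlin} contains the edge. We identify a measure on $\BB$ with its image on the diagonal of $\BB\times\BB$. For $s\in\Lambda$, let $\mu_V(s)$ be the kernel of $x^{-a}A_V(s)x^{-a}$. It is a finite symmetric measure. Its \emph{nonlinear part} is minus the measure of Lemma \ref{nonlin}, and its \emph{linear part} is
\begin{equation}\label{lin}
x^{-2a}V\,dw=e^{\zeta r}(x^{-m}V)\,J(r)\,dr\,d\theta,\qquad J(r)=\operatorname{vol}(\Sn)(x\sinh r)^n.
\end{equation}
Here $J(r)$ tends to a positive limit $J_\infty$. If $V\in\cL_{m+}$, then $\mu_V(s)$ is also defined near the edge.

For finite symmetric measures on $\BB\times\BB$, set
\[
Q_k(\mu_1,\dots,\mu_k)=\int\prod_{j=1}^k\Psi_s(w_j',w_{j+1})\prod_{j=1}^kd\mu_j(w_j,w_j'),\qquad w_{k+1}=w_1.
\]
The forms $Q_2$ and $Q_3$ are symmetric. By Fubini's theorem,
\begin{equation}\label{trQ}
\tr G_V(s)^k=Q_k(\mu_V(s),\dots,\mu_V(s)),\qquad k\ge2,\ s\in\Lambda.
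\end{equation}
The corresponding Fredholm determinant is
\begin{equation}\label{fred}
D(z;\mu,s)=\sum_{k\ge0}\frac{(-z)^k}{k!}\int\det\bigl[\Psi_s(w_i',w_j)\bigr]_{i,j\le k}\prod_{j=1}^kd\mu(w_j,w_j').
\end{equation}
By Hadamard's inequality it is entire in $z$, and it converges locally uniformly when $\mu_l\wto\mu$ and $s_l\to s$. By Fredholm's theory its zeros are the reciprocals of the nonzero eigenvalues of the compact operator
\begin{equation}\label{Hop}
H_\mu u=\int\Psi_s(\cdot,w)\,u(w')\,d\mu(w,w')\quad\text{on }C(\BB).
\end{equation}

We put $D_V(z,s)=D(z;\mu_V(s),s)$. By \eqref{trQ}, this is $\det_2(I-zG_V(s))$ times a nonvanishing factor. If $V_l\wto V$, then $\mu_{V_l}(s)\wto\mu_V(s)$ for $s\in\Lambda$, and $D_{V_l}\to D_V$ locally uniformly on $\C\times\Lambda$. In particular, by \eqref{iso} and \eqref{trQ}, \emph{limits of isophasal pairs under $\wto$ are isophasal}.

\section{The Structure of an Isophasal Potential near Infinity}

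In this section and the next, $V=U+\eps q$ with $U\in\cL_{m'}$ and $m'>m$, and $W\in\cL_m$ is isophasal to $V$. Put
\[
\alpha_k=\int\psi(k^2|\theta-\theta_k|)\,d\theta\asymp k^{-2n}\quad(k\ge1),\qquad \alpha_0=1,\quad L_0=0 .
\]
Fix a positive $\delta$ smaller than $\frac13$, $\frac{m-n}2$, $m'-m$ and $n(1-\frac m{m'})$. We take it so small that $\Psi_s$ is holomorphic with values in $C^{3\delta}(\BB\times\BB)$ for $|\re\zeta|<\delta$.

Let $\|\cdot\|_*$ be the norm dual to $C^\delta(\BB\times\BB)$, and let $\mathcal M$ be the completion of the symmetric measures in this norm. For $k\le3$, a mixed difference of a $C^{3\delta}$ function, with increments $h_1,\dots,h_k$ in different variables, is bounded by $C\min|h_j|^{3\delta}\le C\prod|h_j|^\delta$. Hence $Q_2$ and $Q_3$ extend to bounded multilinear forms on $\mathcal M$, holomorphic in $\zeta$. By the Arzel\`a--Ascoli theorem, $\wto$ implies convergence in $\mathcal M$.

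We sort the geodesics by the size of the $X$-ray transform. The sets
\[
I_k=\{t\in\R:\ e^{-2mL_k}<|t|\le e^{-mL_k/2}\},\qquad k\ge1,
\]
form a partition of $\{0<|t|\le e^{-2m}\}$.

\begin{lemma}\label{window}
For $p=(n\pm\delta)/m$,
\[
e^{-nL_k}\int_{\{XW\in I_k\}}\bigl|e^{mL_k}XW\bigr|^p\,d\gamma\le C\alpha_k,
\]
and the contribution of $\{XW<0\}$ to the left hand side is $o(\alpha_k)$.
\end{lemma}

\begin{proof}
By Proposition \ref{trace} we may replace $W$ by $V$. We may also assume that $k$ is large. Write $L=L_k$ and $\eta=e^{-mL/2}$.

The geodesics which meet the support of some $q_l$ with $l<k$ have measure $O(e^{nL/4})$. They contribute $O(e^{-nL+nL/4+pmL/2})$, which is exponentially small in $L$.

On the other geodesics, $XV=XU+\eps Xq_k+O(e^{-4mL})$. Where $XV\in I_k$, this gives
\[
|XV|^p\le C\min(|XU|,\eta)^p+C(Xq_k)^p.
\]
Since $pm'>n$, \eqref{Xbd} with $m'$ in place of $m$ shows that the first term has integral $O(\eta^{p-n/m'})$. Its contribution is $O(\exp[\frac L2(pm-2n+\frac{nm}{m'})])$. This is exponentially small, because $\delta<n(1-\frac m{m'})$.

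The second term is $O(e^{-pmL})$, and it is supported on the geodesics which meet $\operatorname{supp}q_k$. These have measure $O(\alpha_ke^{nL})$, so this term contributes $O(\alpha_k)$. Where $XV<0$ we have $|XV|\le|XU|$, so there the second term is not needed.
\end{proof}

Let $\nu_k$ be the measure on $\R\times\BB$ obtained by pushing forward
\[
\mathbf 1_{\{XW\in I_k\}}\,e^{(m-n)\rho}\,XW\,d\gamma\qquad\text{under}\qquad\gamma\mapsto(t,w)=(\rho-L_k,w_\gamma).
\]
Let $\nu_k^-$ be its negative part.

\begin{prop}\label{struct}
We have
\begin{equation}\label{nu}
\int e^{\delta|t|}\,d|\nu_k|\le C\alpha_k,\qquad\int d\nu_k^-=o(\alpha_k).
\end{equation}
For $-\delta<\re\zeta<0$ and $\im\zeta>0$,
\begin{equation}\label{series}
\mu_W=\sum_{k\ge0}e^{\zeta L_k}\mu_k(\zeta).
\end{equation}
Here each $\mu_k$ is holomorphic with values in $\mathcal M$ on $\{|\re\zeta|<\delta,\ \im\zeta>0\}$, and $\|\mu_k\|_*\le C\alpha_k$ locally uniformly. For $k\ge1$,
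\begin{equation}\label{muk}
\mu_k(\zeta)=b(a)^{-1}\int_{t\in\R}e^{\zeta t}\,d\nu_k(t,\cdot).
\end{equation}
\end{prop}

\begin{proof}
Put $y=e^{mL_k}|XW|$. By \eqref{Xbd}, $e^{mt}\le C/y$. Since $m-n\pm\delta>0$,
\[
e^{\pm\delta t}e^{(m-n)\rho}|XW|=e^{-nL_k}e^{(m-n\pm\delta)t}\,y\le Ce^{-nL_k}y^{(n\mp\delta)/m}.
\]
So \eqref{nu} follows from Lemma \ref{window}.

By \eqref{sant} and Lemma \ref{aver}, the linear part of $\mu_W$ equals
\[
b(a)^{-1}\int e^{2a\rho}\,XW(\gamma)\,\delta_{w_\gamma}\,d\gamma+\int W(w)e^{2ar}e_w(a)\,dw.
\]
Here $\delta_w$ is the unit mass at $w$, and $e_w(a)$ is a measure, holomorphic in $a$, with $\|e_w(a)\|_*\le Ce^{-\delta r}$. The second integral converges in $\mathcal M$ for $\re\zeta<\delta$. In the first, the set $\{XW\in I_k\}$ contributes $e^{\zeta L_k}\mu_k(\zeta)$, and $\rho$ is bounded on the set $\{|XW|>e^{-2m}\}$. Let $\mu_0$ be the sum of the contribution of this last set, the second integral, and the nonlinear part of $\mu_W$.
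\end{proof}

By \eqref{lin}, $\mu_V$ has an expansion of the form \eqref{series} with
\begin{equation}\label{mukV}
\mu_k^V(\zeta)=\eps\,e^{\zeta(r-L_k)}\chi(r-L_k)\,\psi(k^2|\theta-\theta_k|)\,J(r)\,dr\,d\theta,\qquad k\ge1.
\end{equation}
Since $\sum\alpha_k<\infty$, both $\mu_V$ and $\mu_W$ extend continuously to the edge, with values in $\mathcal M$. By \eqref{iso} and \eqref{trQ}, on the edge we have
\begin{equation}\label{edge}
Q_2(\mu_W,\mu_W)=Q_2(\mu_V,\mu_V),\qquad Q_3(\mu_W,\mu_W,\mu_W)=Q_3(\mu_V,\mu_V,\mu_V).
\end{equation}

\section{The Proof of Theorem \ref{explicit}}

\subsection{Separating the Frequencies}
Let $\varphi\in C_0^\infty((0,\infty))$, and for a function $f$ on the edge write $\langle f\rangle=\int f(i\tau)\varphi(\tau)\,d\tau$. Let $\mu$ have an expansion of the form \eqref{series}. We claim that, for $1\le j<k<2j$,
\begin{equation}\label{extract}
\begin{split}
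\langle e^{-2\zeta L_j}Q_2(\mu,\mu)\rangle&=\langle Q_2(\mu_j,\mu_j)\rangle+O(4^{-j}),\\
\langle e^{-\zeta(L_j+L_k)}Q_2(\mu,\mu)\rangle&=2\langle Q_2(\mu_j,\mu_k)\rangle+O(4^{-j}),\\
\langle e^{-\zeta(L_j+L_k)}Q_3(\mu,\mu,\mu)\rangle&=6\langle Q_3(\mu_j,\mu_k,\mu)\rangle+O(4^{-j}).
\end{split}
\end{equation}

Expand by multilinearity. Each term is an exponential times an amplitude, and the $C^1$ norms of the amplitudes on $\operatorname{supp}\varphi$ are summable. After one integration by parts, the terms whose frequency has modulus at least $L_j/2$ contribute $O(4^{-j})$ in total.

A sum of two of the numbers $L_l$, other than $L_j+L_j$, differs from $2L_j$ by at least $L_j/2$. A sum of at most three which does not contain both $L_j$ and $L_k$ differs from $L_j+L_k$ by at least $L_j/2$. Finally, the triples $(j,j,k)$ and $(j,k,k)$ leave the frequencies $L_j$ and $L_k$, so they are negligible on both sides of the third identity. This proves \eqref{extract}. Note that $4^{-j}=o(\alpha_j\alpha_k)$.

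Let $\Theta\subset\Sn$ be countable and dense. For each $\theta\in\Theta$ choose $k=k_l(\theta)\in[2^l,2^{l+1})$ so that $\theta_k\to\theta$ as $l\to\infty$. By \eqref{mukV},
\[
\alpha_k^{-1}\mu_k^V(\zeta)\wto h(\zeta)\delta_\theta,\qquad h(\zeta)=\eps J_\infty\int e^{\zeta t}\chi(t)\,dt.
\]
By \eqref{nu} there is one subsequence of the integers $l$ along which, for every $\theta\in\Theta$, the measures $\alpha_k^{-1}\nu_k$ converge to a \emph{nonnegative} measure $\nu^\theta$. Since $r(w)=t+L_k$ on the support of $\nu_k$, the limit is carried by $\R\times\Sn$. By \eqref{nu} and \eqref{muk},
\[
\alpha_k^{-1}\mu_k(\zeta)\wto\mu^\theta(\zeta):=b(a)^{-1}\int_{t\in\R}e^{\zeta t}\,d\nu^\theta(t,\cdot),
\]
and $\mu^\theta$ is holomorphic in the whole strip $|\re\zeta|<\delta$.

Apply \eqref{extract} to both sides of \eqref{edge}, divide by $\alpha_j^2$ or $\alpha_j\alpha_k$, and let $l\to\infty$. Since $\varphi$ is arbitrary, \eqref{bdry} gives the following identities on the edge:
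\begin{align}
\iint|\omega-\omega'|^{4a}\,d\mu^\theta(\omega)\,d\mu^{\theta'}(\omega')&=h^2|\theta-\theta'|^{4a},&&\theta,\theta'\in\Theta,\label{two}\\
Q_3(\mu^\theta,\mu^{\theta'},\mu_W)&=h^2Q_3(\delta_\theta,\delta_{\theta'},\mu_V),&&\theta,\theta'\in\Theta,\ \theta\ne\theta'.\label{three}
\end{align}

\subsection{Constructing the Isometry}
By analytic continuation, \eqref{two} holds at $\zeta=0$. There $2a=m-n>0$, $h>0$ and $\mu^\theta\ge0$. Taking $\theta'\ne\theta$ shows that $\nu^\theta\ne0$. Taking $\theta'=\theta$ shows that $\nu^\theta$ is carried by $\R\times\{\tilde\theta\}$ for a single point $\tilde\theta$. Thus $\mu^\theta(\zeta)=h_\theta(\zeta)\delta_{\tilde\theta}$ for every $\zeta$. With $\ell_\theta=(h_\theta(0)/h(0))^{1/(m-n)}>0$, equation \eqref{two} becomes
\begin{equation}\label{conf}
\ell_\theta\ell_{\theta'}|\tilde\theta-\tilde\theta'|^2=|\theta-\theta'|^2,\qquad h_\theta h_{\theta'}=h^2(\ell_\theta\ell_{\theta'})^{2a}\quad(\theta\ne\theta').
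\end{equation}

We pass to the hyperboloid model, with the Lorentz form $[\cdot,\cdot]$ of signature $(1,n+1)$. The null vectors $\xi_\theta=(1,\theta)$ satisfy
\[
[\xi_\theta,\xi_{\theta'}]=\tfrac12|\theta-\theta'|^2,\qquad[w,\xi_\theta]=P(w,\theta)^{-1}.
\]
By \eqref{conf}, the families $\xi_\theta$ and $\ell_\theta\xi_{\tilde\theta}$, $\theta\in\Theta$, have the same Gram matrix, and the first spans $\R^{n+2}$. So there is a Lorentz transformation $g$ with $g\xi_\theta=\ell_\theta\xi_{\tilde\theta}$. It preserves the forward cone, so it is an isometry of $\HH$.

\subsection{Recovering the Potential}
Let $K_W(s;\theta,\theta')$ be the value of $\mu_W(s)$ on $\Psi_s(\cdot,\theta)\otimes\Psi_s(\cdot,\theta')$, and define $K_V$ in the same way. These functions are holomorphic in $s\in\Lambda$ and continuous up to the edge. By \eqref{bdry}, \eqref{three} and \eqref{conf}, for distinct $\theta,\theta'\in\Theta$,
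\begin{equation}\label{KK}
(\ell_\theta\ell_{\theta'})^aK_W(s;\tilde\theta,\tilde\theta')=K_V(s;\theta,\theta')
\end{equation}
on the edge, outside the discrete set of zeros of $h$. By the reflection principle, \eqref{KK} holds on $\Lambda$.

On $\Lambda$, \eqref{bdry} shows that $K_W(s;\theta,\theta')$ is $16^a\kappa(a)^2$ times $\int[w,\xi_\theta]^aA_W(s)[\cdot,\xi_{\theta'}]^a\,dw$. So the left hand side of \eqref{KK} equals $K_{W'}(s;\theta,\theta')$, where $W'=W\circ g$. By continuity, $K_{W'}=K_V$ for all $\theta$ and $\theta'$. Integrating against $P(w,\theta)^sP(w',\theta')^s$ gives
\[
x^{m/2}\Phi_s\bigl(A_{W'}(s)-A_V(s)\bigr)\Phi_sx^{m/2}=0 .
\]

This identity continues from $\Lambda$ to $\re s=\frac n2$. There $x^{m/2}\Phi_sx^{m/2}=SS^*$ with $S=x^{m/2}\cP_{n-s}$, and the ranges of $SS^*$ and $S$ have the same closure. Hence $F_{W'}=F_V$. By Proposition \ref{trace}, $B_{V-W'}$ has norm $O(\lambda^{-1})$ and trace norm $O(\lambda^{n-1})$, and therefore $\int(X(V-W'))^2d\gamma=0$. Lemma \ref{inj} gives $V=W\circ g$. \qed

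\section{The Proof of Theorem \ref{irred}}

\subsection{Analytic Curves}
Let $O\subset\C$ be a domain, and let $f$ be holomorphic on $\C\times O$ with $f(0,\cdot)=1$. By a \emph{component} we mean an irreducible component of $\{f=0\}$. We use two consequences of the Weierstrass preparation theorem.
\begin{enumerate}
\item[(W1)] Let $B$ be a closed disc and let $\Gamma\subset O$ be connected, with $f\neq0$ on $\partial B\times\Gamma$. A component which meets $B\times\{s\}$ for one $s\in\Gamma$ does so for every $s\in\Gamma$.
\item[(W2)] For a component $Y$, the function $u_Y(s)=\sup\{-\log|z|:(z,s)\in Y\}$ is subharmonic on $O$. In particular, $Y$ has points over every nonempty open subset of $O$.
\end{enumerate}
For (W2), note that $u_Y$ is upper semicontinuous because $Y$ is closed. Near a point where it is finite, it is the logarithm of the largest modulus of a root of a monic polynomial with holomorphic coefficients.

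We say that $f$ is \emph{prime on} a compact set $K$ if at most one component meets $K$, and that component has multiplicity one. This property is stable under perturbation.

\begin{lemma}\label{stable}
Let $f$ be prime on $K$. There are a compact set $K'\subset\C\times O$ containing $K$ and a number $\eps>0$ with the following property. If $f'$ is holomorphic on $\C\times O'\supset K'$, $f'(0,\cdot)=1$, and $|f'-f|<\eps$ on $K'$, then $f'$ is prime on $K$.
\end{lemma}

\begin{proof}
We may assume that a component $Y$ meets $K$. Cover $K\cap Y$ by the interiors of finitely many closed bidiscs $B_i\times\Gamma_i$ which meet no other component, with $f\ne0$ on $\partial B_i\times\Gamma_i$. Choose $s_i\in\Gamma_i$ so that the zeros of $f(\cdot,s_i)$ in $B_i$ are simple.

The set $Y\cap\{df\ne0\}$ is connected, so these finitely many zeros can be joined by paths in it. Let $f'$ be close to $f$ on a compact neighborhood of $K$, the bidiscs and the paths. By the theorems of Rouch\'e and of implicit functions, all zeros of $f'$ in the sets $B_i\times\{s_i\}$ lie in one connected subset of $\{f'=0,\ df'\neq0\}$. A component of $\{f'=0\}$ which meets $K$ meets one of the bidiscs, so by (W1) it contains one of these zeros.
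\end{proof}

\subsection{Point Masses at Infinity}
Let $V\in\cL_{m+}$, and let $s$ be on or near the edge. Given distinct points $\omega_1,\dots,\omega_p\in\Sn$, set
\[
E(z,c)=D\Bigl(z;\ \mu_V(s)+\sum_jc_j\delta_{\omega_j},\ s\Bigr),\qquad c\in\C^p.
\]
By \eqref{fred}, $E$ is affine in each $c_j$. Let $e_1=(1,0,\dots,0)$.

\begin{lemma}\label{model}
Let $s$ be on the edge, and suppose that $D_V(z,s)\ne0$ for $|z|=N$. There are points $\omega_j$, a vector $c^*\in\C^p$, and real numbers $\sigma_0$, $R>|\sigma_0|$ and $\eps>|c^*|+e^{\sigma_0}$ such that:
\begin{enumerate}
\item[(a)] $E(z,c)\ne0$ for $|z|=N$ and $|c|\le\eps$;
\item[(b)] the function $E(z,c^*+e^\sigma e_1)$ on $\C\times\{|\sigma|<R\}$ is prime on $\{|z|\le N\}\times\{\sigma_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: point masses can remove any given zero.} Let $\mu$ be $\mu_V(s)$ plus finitely many point masses on $\Sn$. With $H_\mu$ as in \eqref{Hop}, suppose that $u=z_0H_\mu u$ and $u\neq0$.

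Then $u$ does not vanish identically on $\Sn$. Indeed, $x^{-a}u$ is annihilated by $\Delta-s(n-s)$. Its spherical harmonic coefficients solve ordinary differential equations which have bases of solutions asymptotic to $x^{n-s}$ and $x^s$. If $u$ vanished on $\Sn$, these coefficients would be $O(x^{\re s})$, and so square integrable. They would then vanish, because $s(n-s)\notin\R$.

Choose $\omega\in\Sn$ with $u(\omega)\ne0$, and suppose that $v=z_0H_{\mu+\delta_\omega}v$. Pair this equation with $u$, using the symmetric form $\mu$. We get
\[
\mu(u\otimes v)=\mu(u\otimes v)+u(\omega)v(\omega).
\]
So $v(\omega)=0$ and $v=z_0H_\mu v$. Thus adding $\delta_\omega$ lowers the dimension of the eigenspace.

We repeat this until the eigenspace is trivial. We do so separately for each zero of $D_V(\cdot,s)$ in $|z|\le N$, and collect all the points used. We obtain distinct points $\omega_1,\dots,\omega_p$ such that $E(z_0,\cdot)\not\equiv0$ whenever $|z_0|\le N$. We may assume $p\ge2$. Now fix $\eps$ so that (a) holds.

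\emph{Step 2: the choice of $c^*$.} By \eqref{bdry}, for $j\neq1$,
\begin{equation}\label{cross}
\partial_{c_1}\partial_{c_j}\log E=-z^2\Psi_s(\omega_1,\omega_j)^2+O(z^3)\not\equiv0 .
\end{equation}
In particular, no $\partial_{c_j}E$ vanishes identically. Where $\partial_{c_j}E\ne0$, the equation $E=0$ gives $c_j$ as a function of the other variables. The closure $Y_j$ of this graph is an irreducible component of $\{E=0\}\subset\C^{1+p}$. Every other irreducible component lies in $\{\partial_{c_j}E=0\}$, and so is invariant under translation in $c_j$.

By \eqref{cross}, $Y_1$ is not invariant under translation in any $c_j$. Hence $Y_1=Y_j$ for all $j$. Any other irreducible component is therefore a hyperplane $\{z=z_0\}$, and $|z_0|>N$ by Step 1. Since $E(0,c)=1$, $Y_1$ is not invariant under translation in $z$ either. So $\partial_zE\,\partial_{c_1}E$ vanishes on a subset of $Y_1$ of dimension less than $p$. Consequently, for almost every $c^*$, the zeros of $E_0=E(\cdot,c^*)$ in $|z|\le N$ are simple, and none is a zero of $E_1=\partial_{c_1}E(\cdot,c^*)$. Choose such a $c^*$, and $\sigma_0$, with $|c^*|+e^{\sigma_0}<\eps$.

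\emph{Step 3: connecting the zeros.} If $E_0$ has no zero in $|z|\le N$, then (b) follows from (a). Otherwise, consider the zero set of $E_0+e^\sigma E_1$ in $\C^2$. It consists of lines $\{z=z_0\}$ with $|z_0|>N$, and of the curve
\[
e^\sigma=-E_0(z)/E_1(z),
\]
which has multiplicity one. This curve covers the plane with the zeros and poles of $E_0/E_1$ removed. It is connected, because a loop around a simple zero changes $\sigma$ by $2\pi i$. So $E_0+e^\sigma E_1$ is prime on $\{|z|\le N\}\times\{\sigma_0\}$ as a function on $\C^2$. By Lemma \ref{stable}, so is its restriction to $\C\times\{|\sigma|<R\}$ for large $R$.
\end{proof}

\subsection{Realizing the Point Masses}
For an integer $M\ge1$, let
\[
\cK_M=\{U\in\cL_{m+1/M}:\ \|U\|_{m+1/M}\le M\}.
\]
These sets are compact and metrizable for $\wto$, and they increase to $\cL_{m+}$. Let $Z_M$ be an exhaustion of $\C\times\Lambda$ by compact sets. Put
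\[
\mathcal O_M=\{V\in\cV:\ D_{V+U}\text{ is prime on }Z_M\text{ for every }U\in\cK_M\}.
\]
By Lemma \ref{stable} and the compactness of $\cK_M$, this set is open. We show that every $V_0\in C_0^\infty$ lies in its closure. Theorem \ref{irred} then holds with $\cR_0=\bigcap\mathcal O_M$. We use $\zeta$ as the variable on $\Lambda$.

\emph{Step 1: components come close to the edge.} Choose a rectangle
\[
\Pi=\{-\eta_1<\re\zeta<0,\ \eta_2<\im\zeta<\eta_2^{-1}\},\qquad \eta_1<m-n,\quad 0<\eta_2<\tfrac12,
\]
which contains the projection of $Z_M$. For small $\eta>0$ let $\Pi_\eta=\Pi\cap\{\re\zeta<-\eta\}$. Consider potentials $V=V_0+U+v$ such that
\begin{equation}\label{small}
U\in\cK_M,\qquad\|v\|_m\le1,\qquad\int|x^{-2a}v|\,dw\le1\ \text{ on }\overline{\Pi}_\eta .
\end{equation}
On $\overline\Pi_\eta$, the total variation of $\mu_V$ is bounded independently of $U$, $v$ and $\eta$. By \eqref{Hop}, $u_Y\le C_0$ there for every component $Y$ of $\{D_V=0\}$.

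The Poisson kernel of $\Pi_\eta$, with pole in the projection of $Z_M$, is bounded below on the segment $-\eta+i[1,2]$, uniformly for small $\eta$. So if $Y$ meets $Z_M$, then (W2) gives
\[
\int_1^2\bigl(C_0-u_Y(-\eta+i\tau)\bigr)\,d\tau\le C.
\]
Add these inequalities for two components. We find $N_0$, independent of $U$, $v$ and $\eta$, such that any two components which meet $Z_M$ have points with $|z|\le N_0$ over one common point of $-\eta+i[1,2]$.

\emph{Step 2: a finite cover.} For each $(U,\tau)\in\cK_M\times[1,2]$, apply Lemma \ref{model} to $V_0+U$ at $\zeta=i\tau$, with some $N>N_0$. By continuity and Lemma \ref{stable}, (a) and (b) hold with the same data for all $(U',\zeta)\in\mathcal N\times B$. Here $\mathcal N$ is an open neighborhood of $U$ in $\cK_M$, and $B$ is a small closed disc centered at $i\tau$.

Let $\frac12B$ be the concentric open disc of half the radius. Finitely many of the sets $\mathcal N_l\times\frac12B_l$ cover $\cK_M\times i[1,2]$. Denote their data by $N_l$, $\omega_{l,j}$, $c_l^*$, $\sigma_l$, $R_l$. Choose \emph{distinct} numbers $\tau_l>0$ with $i\tau_l\in\frac12B_l$. Fix a small $\eta$, less than half the radius of every $B_l$.

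\emph{Step 3: the perturbation.} Let $L$ be large. For $\omega\in\Sn$ let $\psi_\omega(\theta)$ be the multiple of $\psi(L^{1/(4n)}|\theta-\omega|)$ with integral one. Define the real potentials
\[
v[T,\tau,\omega,c]=\frac{2x^m}{J(r)\sqrt L}\,\chi\Bigl(\frac{r-T}{\sqrt L}\Bigr)\re\bigl(ce^{-i\tau r}\bigr)\,\psi_\omega(\theta),
\]
and
\[
v_L=\sum_l\Bigl(v[L^2,\tau_l,\omega_{l,1},e^{R_l}]+\sum_jv[L,\tau_l,\omega_{l,j},c^*_{l,j}]\Bigr).
\]
Every seminorm of $v_L$ in $\cV$ is $O(L^{-1/4})$.

For $\re\zeta\le0$, the measure \eqref{lin} of $v[T,\tau,\omega,c]$ has total variation at most $2|c|e^{T\re\zeta}$. Its support shrinks to $\omega$ as $L\to\infty$. Its total mass is
\begin{equation}\label{mass}
c\,e^{(\zeta-i\tau)T}\hat\chi\bigl((\zeta-i\tau)\sqrt L\bigr)+\bar c\,e^{(\zeta+i\tau)T}\hat\chi\bigl((\zeta+i\tau)\sqrt L\bigr),
\end{equation}
where $\hat\chi(y)=\int e^{yt}\chi(t)\,dt$. We have $\hat\chi(0)=1$. In the closed left half plane, $|\hat\chi|\le1$ and $\hat\chi$ tends to $0$ at infinity.

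\emph{Step 4: $V_0+v_L\in\mathcal O_M$ for large $L$.} Suppose not. Then along a sequence $L\to\infty$ there are $U_L\in\cK_M$ such that $D_L=D_{V_0+U_L+v_L}$ has components $Y$ and $Y'$ which meet $Z_M$, and which are either distinct or equal with multiplicity greater than one.

Condition \eqref{small} holds for large $L$. So $Y$ and $Y'$ have points with $|z|\le N_0$ over some $-\eta+it_L$ with $t_L\in[1,2]$. Passing to a subsequence, we may assume that $U_L\wto U$ and that $(U,it_L)\in\mathcal N_l\times\frac12B_l$ for a fixed $l$. Let $\zeta_L\in\Lambda$ converge to $\zeta\in B_l$. By Lemma \ref{nonlin} and the uniform extra decay of $U_L$,
\begin{equation}\label{limit}
\mu_{V_0+U_L+v_L}(\zeta_L)-x^{-2a_L}v_L\,dw\ \wto\ \mu_{V_0+U}(\zeta).
\end{equation}

First take $\zeta_L(\sigma)=i\tau_l+(\sigma-R_l)L^{-2}$ with $|\sigma|<R_l$; these points lie in $\Lambda$. By \eqref{mass}, the measures of the terms of $v_L$ with index different from $l$ tend to zero. Those with index $l$ tend to $e^\sigma\delta_{\omega_{l,1}}+\sum_jc^*_{l,j}\delta_{\omega_{l,j}}$. Hence
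\[
D_L(z,\zeta_L(\sigma))\to E(z,c_l^*+e^\sigma e_1)
\]
locally uniformly, where $E$ is formed from $V_0+U$ at $i\tau_l$. By (b) and Lemma \ref{stable}, $D_L$ is prime on $\{|z|\le N_l\}\times\{\zeta_L(\sigma_l)\}$ for large $L$.

Next let $\Gamma_L\subset B_l\cap\Lambda$ be the path which goes vertically from $-\eta+it_L$ to $-\eta+i\tau_l$, and then horizontally to $\zeta_L(\sigma_l)$. By \eqref{mass}, along any sequence $\zeta_L\in\Gamma_L$, every limit of $x^{-2a_L}v_L\,dw$ has the form $\sum_jc_j\delta_{\omega_{l,j}}$ with $|c|\le|c_l^*|+e^{\sigma_l}$. By \eqref{limit} and (a), $D_L\neq0$ on $\{|z|=N_l\}\times\Gamma_L$ for large $L$.

By (W1), both $Y$ and $Y'$ meet $\{|z|\le N_l\}\times\{\zeta_L(\sigma_l)\}$. This is a contradiction. \qed

\section{The Proof of Theorem \ref{main}}

Let $\varphi_j$ be a dense sequence in $L^1(\HH)$, and put
\[
\operatorname{dist}(V,W)=\sum_j2^{-j}\min\Bigl(1,\Bigl|\int(V-W)\varphi_j\,dw\Bigr|\Bigr).
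\]
Let $\mathcal B_M$ be the set of $V\in\cL_m$ for which there are $U\in\cK_M$ and $W$ with $\|W\|_m\le M$, such that $W$ is isophasal to $V+U$ and
\[
\operatorname{dist}(V+U,W\circ g)\ge1/M\quad\text{for every isometry }g.
\]
Here $U$ and $W$ range over sets which are compact for $\wto$, and both conditions pass to limits. So $\mathcal B_M$ is closed under $\wto$. In particular, $\mathcal B_M\cap\cV$ is closed in $\cV$.

We claim that it has empty interior. Any nonempty open subset of $\cV$ contains some $V_0\in C_0^\infty$. For a small $\eps>0$ it then contains all the potentials $V_l=V_0+\eps\sum_{k\le l}q_k$. We have $V_l\wto V_0+\eps q$, and this limit is not in $\mathcal B_M$ by Theorem \ref{explicit}. So $V_l\notin\mathcal B_M$ for large $l$, which proves the claim. Therefore
\[
\cR=\cR_0\setminus\bigcup_M\mathcal B_M
\]
is residual in $\cV$.

To prove (1), let $V\in\cR+\cL_{m+}$ and let $W\in\cL_m$ be isophasal to $V$. By the definition of $\cR$, there are isometries $g_l$ with $\operatorname{dist}(V,W\circ g_l)\to0$. If $g_l$ has a convergent subsequence, then $V$ and $W$ are congruent. Otherwise $W\circ g_l\to0$ locally in $L^\infty$, so $V=0$. In that case $W=0$ as well, by Proposition \ref{trace} and Lemma \ref{inj}.

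To prove (2), consider $\det_2(I-zG_V(s))$ and $\det_2(I-zG_W(s))$ over the domain obtained by removing the poles of $G_V$ and $G_W$ from $\Sigma$. By \eqref{TV} and the hypothesis, they have uncountably many common zeros. Hence their zero sets share a component, and by (W2) this component has points over $\Lambda$.

So the zero sets of $D_V$ and $D_W$ in $\C\times\Lambda$ share a curve. By Theorem \ref{irred} they coincide, and both have multiplicity one. Thus $G_V(s)$ and $G_W(s)$ have the same nonzero eigenvalues, with multiplicity, for every $s\in\Lambda$. By \eqref{iso}, $V$ and $W$ are isophasal, and by (1) they are congruent. \qed

\end{document}
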